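\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\bD}{\mathbf D}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Embedding property with prescribed Ricci form]
{Embedding property of $J$-holomorphic curves for generic $J$ with prescribed Ricci form}
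\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generic embedding theorem of Oh and Zhu remains true when the
Chern-Ricci form of the almost complex structure is held fixed and, in real
dimension six, for generic symplectic half-flat $SU(3)$-structures. We also extend
Wendl's super-rigidity theorem to both classes. In particular, a closed Ricci-flat
K\"ahler manifold of complex dimension $n\ge3$ has arbitrarily small Chern-Ricci flat
deformations in which every somewhere injective curve is \emph{embedded}. These results
come from a transversality principle for structures subject to a differential equation,
whose proof uses the second variation of that equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\ge4$.
Throughout, $\CJ_\omega$ is either the space of smooth tame almost complex structures
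or the space of compatible ones. A $J$-holomorphic map $u:(\Sigma,j)\to M$ from a closed,
possibly disconnected, Riemann surface is \emph{simple} if its injective points, those with
$$
du(z)\ne0\quad\text{and}\quad u^{-1}(u(z))=\{z\},
$$
are dense. For connected $\Sigma$ this is the same as being somewhere injective \cite{MS}.
The index of a curve in class $\beta$ is
$$
\ind(u)=2c_1(\beta)+(n-3)\chi(\Sigma).
$$
We call $u$ Fredholm regular if the linearization of $(j,u)\mapsto\delbar_{(j,J)}u$ is onto.

Oh and Zhu \cite{OZ} showed that, for generic $J\in\CJ_\omega$, a somewhere injective curve is
immersed if $\ind(u)<2(n-1)$ and embedded if $\ind(u)<2(n-2)$. On a Calabi-Yau manifold with
$n\ge3$ this covers all somewhere injective curves. The perturbation of $J$, however, retains
only the topological part $c_1=0$ of the Calabi-Yau condition. We show that the curvature
equation can be retained as well.

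Each $J\in\CJ_\omega$ has a Ricci form $\Ric(J)$, a closed two-form representing $2\pi c_1$.
For compatible $J$ it is the Chern-Ricci form of the almost K\"ahler metric. For tame $J$ we use
the definition of \cite{GST} with the volume form $\omega^n/n!$. We put
$$
\CJ_\omega(\rho)=\{J\in\CJ_\omega\mid \Ric(J)=\rho\}.
$$

When $n=3$ there is a stronger condition than $\Ric(J)=0$. A \emph{symplectic half-flat structure}
is a compatible $J$ together with a $(3,0)$-form $\Omega=\psi+i\widehat\psi$ such that
\begin{equation}\label{eq:halfflat}
d\psi=0,\qquad \psi\wedge\widehat\psi=\tfrac23\,\omega^3
\end{equation}
(see \cite{CS}, \cite{BT}). Then $\Omega$ is parallel for the Chern connection. We write
$\CS_\omega$ either for the space of all such structures, or for the space of those with
$[\psi]\in\R_{>0}\cdot\alpha$ for a given $\alpha\in H^3(M,\R)$.

All these spaces are completely metrizable in the $C^\infty$ topology. A property holds for
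\emph{generic} elements of a space if it holds on a countable intersection of open dense subsets of it.

\begin{thm}\label{thm:embedded}
Assume $n\ge3$. Let $J_0\in\CJ_\omega$ be arbitrary and let $\rho=\Ric(J_0)$. For generic
$J\in\CJ_\omega(\rho)$, every connected simple $J$-holomorphic curve with $c_1([u])\le0$
is Fredholm regular and embedded.
\end{thm}

This is a special case of the next theorem, which has no restriction on the index. For a point
$p$ in the image of a simple curve $u$, let $r_p$ be the number of its preimages, and let $m_p$ be
the sum of the vanishing orders of $u-p$ at these preimages.

\begin{thm}\label{thm:main}
Let $\CX$ be $\CJ_\omega(\rho)$ with $n\ge2$ and $\rho$ arbitrary, or $\CS_\omega$ with $n=3$.
For a generic element of $\CX$, every simple curve $u$ is Fredholm regular and satisfies
\begin{equation}\label{eq:main}
\ind(u)\ \ge\ 2\sum_p\big(n(m_p-1)-r_p\big),
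\end{equation}
where $p$ runs over any finite subset of the image. In particular, a connected simple curve of genus
$g$ in class $\beta$ is immersed if
$$
c_1(\beta)+(3-n)(g-1)<n-1,
$$
and it is embedded if
$$
c_1(\beta)+(3-n)(g-1)<n-2.
$$
Two such curves with different images are disjoint if their indices add up to less than $2(n-2)$.
\end{thm}

We also control multiple covers. A connected simple immersed curve of index zero is
\emph{super-rigid} if the pull-back of its normal Cauchy-Riemann operator by every holomorphic
branched cover is injective.

\begin{thm}\label{thm:super}
Let $\CX$ be as in Theorem \ref{thm:main}. If $n\ge3$, then for a generic element of $\CX$ every
connected simple curve of index zero is super-rigid. If $n=2$, the same holds for curves of genus
at most one.
\end{thm}

Applying these theorems with $\rho=0$, we obtain the following.

\begin{cor}\label{cor:CY}
Let $(M,\omega,J_0)$ be a closed Ricci-flat K\"ahler manifold with $n\ge3$. Then $J_0$ is a
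$C^\infty$ limit of compatible structures $J$ with $\Ric(J)=0$ for which all connected simple curves
are Fredholm regular and embedded, and those of index zero are super-rigid. If $n=3$ and $J_0$ has a
holomorphic volume form, these $J$ can be taken to be symplectic half-flat.
\end{cor}

For threefolds this determines all stable maps.

\begin{thm}\label{thm:stable}
Suppose $n=3$ and $c_1(M,\omega)=0$. For a generic element of $\CJ_\omega(\rho)$ or of $\CS_\omega$:
\begin{enumerate}
\item the connected simple curves are embedded, pairwise disjoint and super-rigid;
\item each homology class contains only finitely many of them, all genera taken together;
\item each nonconstant stable map factors through exactly one of them.
\end{enumerate}
On the other hand, if $M$ is simply connected, then {\rm(1)} fails for every integrable compatible $J$.
\end{thm}

The last assertion limits how much more of the Calabi-Yau geometry one can keep. Adding
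$d\widehat\psi=0$ to \eqref{eq:halfflat} makes $J$ integrable. By Sekigawa's theorem \cite{Se}, so does
requiring the Riemannian Ricci tensor to vanish. Moreover, the intrinsic torsion of a symplectic
half-flat structure lies in the irreducible representation $\mathfrak{su}(3)$ \cite{CS}, so the only
smaller torsion class is the Ricci-flat K\"ahler one.

For the unconstrained space $\CJ_\omega$ the conclusions above are known. The embedding statement
is that of \cite{OZ}. The inequality \eqref{eq:main} follows from the jet transversality of Oh \cite{O}
and Zehmisch \cite{Z}; see also \cite{W1}. Super-rigidity, in the range of Theorem \ref{thm:super},
is due to Wendl \cite{W2}. Since $\CJ_\omega(\rho)$ is closed and nowhere dense in $\CJ_\omega$, these
results give no information about any particular $\CJ_\omega(\rho)$ or about $\CS_\omega$. We know of no
earlier genericity theorem for curves in either class. Chern-Ricci flat structures are discussed in
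\cite{DV}, and the use of a closed three-form in enumerative problems on six-manifolds is
proposed in \cite{DS}.

The paper is organized as follows.

In section \ref{sec:spaces} we describe $\CX$ locally. It may be singular, but we show that its smooth
points are dense.

Section \ref{sec:trans} contains the main new step and the proof of Theorem \ref{thm:main}. The usual
argument changes $J$ freely in a small ball meeting the curve, which the constraint does not allow.
An obstruction to transversality therefore comes with a Lagrange multiplier, a distribution on $M$. We test
the second variation of the constraint on oscillating tangent vectors, and find that for generic structures
the multiplier is supported on the curve. It is then enough to solve the linearized constraint to finite
order along the curve (Proposition \ref{prop:transfer}).

In section \ref{sec:super} we prove Theorem \ref{thm:super}. The decomposition of a pulled-back operator
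by representations of the deck group comes from Taubes \cite{T}, Eftekhary \cite{E} and Wendl \cite{W2}.
The proof in \cite{W2} uses arbitrary zeroth order perturbations of the normal operator. These are not
available here; in the half-flat case the operator is always symmetric. The replacement is Lemma
\ref{lem:petri}, proved in section \ref{sec:petri}. It adapts Wendl's quadratic rank estimate, in the form
given by Doan and Walpuski \cite{DW2}, to symmetric tensors and to perturbations by one real function.

In section \ref{sec:stable} we derive Theorem \ref{thm:stable}. The appendix proves the version of the
Sard-Smale theorem that we use.

\section{The spaces of constrained structures}\label{sec:spaces}

We treat $\CX=\CJ_\omega(\rho)$, the \emph{Ricci case}, and $\CX=\CS_\omega$, the \emph{half-flat case}, together.
Fix $x\in\CX$ with almost complex structure $J$. We use the Hermitian metric $|\xi|^2=\omega(\xi,J\xi)$.
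Let $S_J$ be the bundle of symmetric $J$-antilinear endomorphisms of $TM$. In a unitary frame these are
the maps $\xi\mapsto y\bar\xi$ with $y$ a complex symmetric matrix.

\subsection{Local equations}

We shall define a Fr\'echet space $\CA$, a space $\Gamma$ of smooth sections, and a map $\Phi$ from a
neighborhood of $0\in\CA$ to $\Gamma$ whose zero set is a neighborhood of $x$ in $\CX$. We write
$$
L=D\Phi(0),\qquad q(a,a')=\tfrac12D^2\Phi(0)(a,a'),\qquad q(a)=q(a,a).
$$
We shall also give a differential operator $P:\Gamma\to\CA$ such that $LP$ is elliptic of order two.

\medskip
\noindent\emph{The Ricci case.} Fix a torsion-free connection $\nabla$ preserving $\omega^n$. For an
endomorphism $Y$, let $(\Div Y)(\xi)$ be the trace of $\xi'\mapsto(\nabla_{\xi'}Y)\xi$. For antilinear $Y$ put
$$
\Lambda_J(Y)=\Div Y+\tfrac12\tr(YJ\nabla J)\in\Omega^1(M).
$$
The only property of the Ricci form that we need is the formula
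\begin{equation}\label{eq:GST}
\del_t\Ric(J_t)=\tfrac12\,d\big(\Lambda_{J_t}(\del_tJ_t)\big),
\end{equation}
valid along any smooth path \cite[Theorem 2.6]{GST}.

Let $\Gamma=\Omega^1(M)$. Let $\CA$ consist of the pairs $(Y,\theta)$, where $\theta$ is a closed one-form and
$Y$ is antilinear, and symmetric if we work with compatible structures. The structures $J_Y=Je^{-JY}$
parametrize a neighborhood of $J$ in $\CJ_\omega$. Define
$$
\Phi(Y,\theta)=\int_0^1\Lambda_{J_{tY}}(\del_tJ_{tY})\,dt-\theta .
$$
By \eqref{eq:GST}, $\Ric(J_Y)=\Ric(J)$ if and only if $\Phi(Y,\theta)=0$ for some closed $\theta$, which is then unique.
We have $L(Y,\theta)=\Lambda_J(Y)-\theta$. The expansion $J_Y=J+Y+\frac12JY^2+\cdots$ gives
\begin{equation}\label{eq:qRic}
q(Y,\theta)=\tfrac14\tr(YJ\nabla Y)+\tfrac12\Div(JY^2)+(\text{a pointwise quadratic expression in }Y).
\end{equation}
The symbol of $\Lambda_J$ at a covector $\xi\ne0$ is $Y\mapsto\xi\circ Y$, which maps $S_J$ onto $T^*M$.
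So we may take $Pv=(\Lambda_J^*v,0)$, where $\Lambda_J^*$ is the formal adjoint of $\Lambda_J|_{S_J}$.

\medskip
\noindent\emph{The half-flat case.} We recall some linear algebra from \cite{Hi}. On an oriented
six-dimensional vector space, the real parts of nonzero $(3,0)$-forms make up an open set of three-forms.
Such a form $\psi$ determines $J$ and $\widehat\psi$ smoothly. The form $\omega$ has type $(1,1)$ exactly when
$\psi$ is primitive, that is, $\omega\wedge\psi=0$. The derivative of $\psi\wedge\widehat\psi$ in a direction
$\chi$ is $2\chi\wedge\widehat\psi$.

Let $\CA$ be the space of closed primitive three-forms $\chi$, with $[\chi]\in\R[\psi]$ if the ray of $[\psi]$
is prescribed. Let $\Gamma=C^\infty(M)$, identified with six-forms by the volume form, and define
$$
\Phi(\chi)=\tfrac12\Big((\psi+\chi)\wedge\widehat{(\psi+\chi)}-\psi\wedge\widehat\psi\Big).
$$
Then $L\chi=\chi\wedge\widehat\psi$, and $q$ is a pointwise quadratic form. We note that
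\begin{equation}\label{eq:qneg}
q(\chi)<0\quad\text{if $\chi\ne0$ is primitive of type $(2,1)+(1,2)$.}
\end{equation}
Indeed, in a suitable unitary coframe such a $\chi$ is the derivative at $t=0$ of
$\psi_t=\re\big(c\bigwedge_i(dz_i+t\mu_i\,d\bar z_i)\big)$, where $\psi_0=\psi$. The $t^2$ term of $\psi_t$ is killed by $L$, and
$\psi_t\wedge\widehat\psi_t=\prod_i(1-t^2|\mu_i|^2)\,\psi\wedge\widehat\psi$.

Let $W:\Omega^4(M)\to\Omega^2(M)$ be the inverse of multiplication by $\omega$. For any three-form $\alpha$, the form
$dWd\alpha$ is exact and satisfies $\omega\wedge dWd\alpha=dd\alpha=0$. So it belongs to $\CA$. Put
$Pv=dWd(v\widehat\psi)$. If $\xi=\iota_X\omega\ne0$, contraction of $\omega\wedge\widehat\psi=0$ with $X$ gives
$W(\xi\wedge\widehat\psi)=-\iota_X\widehat\psi$. The symbol of $LP$ at $\xi$ is therefore
$(\iota_X\widehat\psi)^2\wedge\omega$. This is nonzero, because $\iota_X\widehat\psi$ is a nonzero real form of type $(2,0)+(0,2)$.

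\medskip
In both cases let $E=\ker L$, and let $\CO\subset\Gamma$ be the $L^2$ orthogonal complement of $\im L$. It is
finite dimensional, since it lies in $\ker(LP)^*$. Let $\pi$ be the orthogonal projection onto $\CO$, and let
$\mathsf G$ be the Green operator of $LP$. Adding a smoothing operator of finite rank to $P\mathsf G$, we obtain
$$
R:\Gamma\to\CA,\qquad LR=1-\pi .
$$
The operator $R$ is pseudodifferential, of order $-1$ in the Ricci case and of order $0$ in the half-flat case.
We call $x$ a \emph{smooth point} if $\CO=0$.

\begin{lem}\label{lem:kuranishi}
There is a smooth map $\nu$ from a neighborhood of $0\in E$ to $\im L$, with
$\nu(e)=-(1-\pi)q(e)$ up to terms of third order, having the following properties. Put
$$
\kappa(e)=\pi\Phi(e+R\nu(e)).
$$
Then $e\mapsto e+R\nu(e)$ identifies $\kappa^{-1}(0)$ with a neighborhood of $x$ in $\CX$. We have
$\kappa(e)=\pi q(e)$ up to terms of third order. A zero of $\kappa$ at which $D\kappa$ is onto corresponds to a smooth point.
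\end{lem}

\begin{proof}
We have $\CA=E\oplus R(\im L)$. Fix $0<\gamma<1$. By the implicit function theorem, the equation
$(1-\pi)\Phi(e+R\nu)=0$ has a unique small solution $\nu\perp\CO$ of class $C^{0,\gamma}$.
The section $v=\mathsf G\nu\in C^{2,\gamma}$ solves an equation $\Phi(a+Pv)=f$ with $a$ and $f$ smooth.
This equation is elliptic of second order, so $v$ and $\nu$ are smooth. Its linearization in $\nu$ is invertible
on $C^{0,\gamma}$, and hence on every $C^{k,\gamma}$ by elliptic regularity. Thus $\nu$ depends smoothly on $e$ in every
H\"older norm. The expansions follow by differentiating the equation.

If $D\kappa(e)$ is onto, then $D\Phi$ is onto at $e+R\nu(e)$. In the half-flat case this says that the point is
smooth. In the Ricci case it says that the linearization of $\Ric$ maps onto the exact two-forms, which by
\eqref{eq:GST} is again the definition of a smooth point.
\end{proof}

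In particular, the smooth points form an open subset $\CX^\circ\subset\CX$. It is a separable Fr\'echet manifold, with
charts given by the lemma and with tangent space $E$ at $x$.

\subsection{Oscillating tangent vectors}

By a distribution we mean a continuous linear functional on $\Gamma$. The next lemma will be used twice.

\begin{lem}\label{lem:osc}
Let $U\subset M$ be open. Let $v$ be a distribution which is smooth on $U$ and not identically zero there.
Then there are a sequence $e_k\in E$ and a section $c\in\Gamma$ with compact support in $U$ such that
$\langle v,c\rangle\ne0$ and:
\begin{enumerate}
\item $e_k\to0$ in $C^\infty_{loc}$ outside a compact subset of $U$;
\item for every distribution $v'$ which is smooth on $U$, and every $e\in E$,
$$
\langle v',q(e,e_k)\rangle\to0,\qquad \langle v',q(e_k)\rangle\to\langle v',c\rangle .
$$
\end{enumerate}
If $U=M$ and $v\in\CO$, we can arrange that $\langle v,c\rangle>0$.
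\end{lem}

\begin{proof}
Choose a small ball in $U$ on which $v$ has no zeros, a function $\phi$ without critical points on this ball,
and a bump function $h$ supported in it. We shall construct $a_k\in\CA$, supported in $\operatorname{supp}h$, with
$La_k\to0$ in $L^2$. We then put $e_k=a_k-RLa_k\in E$. Pseudolocality of $R$ gives (1). By (1) and a cut-off, it is enough
to check (2) for $v'$ smooth on all of $M$.

In the Ricci case, choose the ball and $\phi$ so that $\langle v,d\phi\rangle<0$ pointwise. Since $n\ge2$, there is a
nowhere zero section $Y_0$ of $S_J$ over the ball with $Y_0(\operatorname{grad}\phi)=0$. Then
$d\phi\circ Y_0=d\phi\circ JY_0=0$. Let $a_k=(Y_k,0)$, where
$$
Y_k=k^{-1/2}h\big(\cos(k\phi)\,Y_0+\sin(k\phi)\,JY_0\big).
$$
We have $\nabla Y_k=k\,d\phi\otimes JY_k+O(k^{-1/2})$. The first term does not contribute to $\Div Y_k$. Hence
$La_k=O(k^{-1/2})$, and $RLa_k\to0$ in $W^{1,2}$. By \eqref{eq:qRic},
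$$
q(a_k)\to c:=-\tfrac14h^2\tr(Y_0^2)\,d\phi
$$
weakly, and $\langle v,c\rangle>0$. Integration by parts gives
$|\langle v',q(a,a')\rangle|\le C\|a\|_{L^2}\|a'\|_{W^{1,2}}$. Since $a_k\to0$ in $L^2$, this proves (2).

In the half-flat case, write $\omega=d\phi\wedge\xi+\omega'$, where $\omega'$ is the part of $\omega$ on the complex
hyperplane orthogonal to $\operatorname{grad}\phi$. Choose a nowhere zero real $(1,1)$-form $\gamma$ on this hyperplane with
$\omega'\wedge\gamma=0$. Then $W(d\phi\wedge\xi\wedge\gamma)=\gamma$, so
$$
a_k:=k^{-2}\,dWd\big(h\cos(k\phi)\,\xi\wedge\gamma\big)=-h\cos(k\phi)\,d\phi\wedge\gamma+O(k^{-1}).
$$
The form $d\phi\wedge\gamma$ is primitive of type $(2,1)+(1,2)$. Hence $La_k=O(k^{-1})$, and $RLa_k\to0$ in $L^2$.
Also $a_k\to0$ weakly in $L^2$. This gives (2) with $c=\frac12h^2q(d\phi\wedge\gamma)$. By \eqref{eq:qneg}, the number
$\langle v,c\rangle$ is nonzero, and its sign is opposite to that of $v$ on the ball. Finally, $\psi\in\CA$ and $L\psi$ is a nonzero constant.
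So a nonzero $v\in\CO$ has integral zero, and we can place the ball where $v<0$.
\end{proof}

We now look for a regular zero of the Hessian of $\kappa$, a device familiar from control theory \cite[Chapter 20]{AS}.

\begin{prop}\label{prop:dense}
The open set $\CX^\circ$ is dense in $\CX$.
\end{prop}

\begin{proof}
Suppose $\CO\ne0$ at $x$. By Lemma \ref{lem:osc} and compactness of the unit sphere of $\CO$, there are sections
$c_1,\dots,c_m$ as in the lemma such that every nonzero $v\in\CO$ pairs positively with one of them. The vectors $\pi c_i$
then generate $\CO$ as a convex cone. In particular they span $\CO$, and they satisfy a linear relation with positive
coefficients. Therefore the map
$$
\R^m\to\CO,\qquad t\mapsto\sum t_i^2\,\pi c_i
$$
has a zero at which it is a submersion.

Choose $e^1,\dots,e^m$ successively from the corresponding sequences, so that $\pi q(e^i)$ is close to $\pi c_i$ and
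$\pi q(e^i,e^l)$ is close to $0$ for $i\ne l$. Then $t\mapsto\pi q(\sum t_ie^i)$ also has such a zero. This map is the
$C^1_{loc}$ limit of $t\mapsto\epsilon^{-2}\kappa(\epsilon\sum t_ie^i)$ as $\epsilon\to0$. By Lemma \ref{lem:kuranishi}, there
are smooth points arbitrarily close to $x$.
\end{proof}

\section{Jet evaluation transversality under the constraint}\label{sec:trans}

\subsection{Fredholm setting}

Let $\widetilde\CX$ be the space obtained by dropping the nonlinear constraint. In the Ricci case it is $\CJ_\omega$. In the
half-flat case we omit the second equation of \eqref{eq:halfflat}, keeping $\Omega$ nowhere zero. An element $a\in\CA$ determines
a tangent vector to $\widetilde\CX$ at $x$, and so a variation $Y$ of $J$.

A \emph{Fredholm problem} is a smooth map
$$
F:\mathcal U\times\CB\to\CB'
$$
whose derivative $D_bF$ in the second variable is Fredholm. Here $\mathcal U\subset\widetilde\CX$ is open, $\CB$ is open in a separable
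Hilbert space, and $\CB'$ is a separable Hilbert space. Smoothness means that, locally and for each $r$, the map extends to a $C^r$ map
on structures of class $C^k$, for $k$ large.

We say that $F$ is \emph{local along} a closed set $C\subset M$ at $(x,b)$ if its first and second derivatives at $(x,b)$ depend on
the variations of $x$ continuously in the $C^k$ norm over any given neighborhood of $C$, for some $k$. The Cauchy-Riemann equation is
local along the image of the curve.

The following lemma makes no transversality assumption. It is proved in the appendix.

\begin{lem}\label{lem:sard}
Let $F$ be a Fredholm problem, and let $F^\circ$ be its restriction to structures in $\CX^\circ$. For generic $x\in\CX^\circ$, every
zero $(x,b)$ of $F$ has the following properties.
\begin{enumerate}
\item $D_xF(E)\subset\im D_bF$.
\item If a functional $\ell$ annihilates $\im D_bF$, then the symmetric form $\ell\circ D^2F^\circ$ on $\ker DF^\circ$ has finite rank.
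\end{enumerate}
\end{lem}

By (1), the form in (2) does not depend on the chart of $\CX^\circ$. We use (2) to extend (1) to variations which are not tangent to $\CX$.

\begin{prop}\label{prop:transfer}
Let countably many Fredholm problems be given. A generic $x\in\CX$ has the following property. Suppose that one of them, $F$,
vanishes at $(x,b)$ and is local along $C$ there. Then there is an integer $m$ such that
$$
D_xF(a)\in\im D_bF
$$
for every $a\in\CA$ for which the $m$-jet of $La$ vanishes along $C$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:dense}, we may assume that $x$ is a smooth point and satisfies Lemma \ref{lem:sard} for all the given problems.
Let $\ell$ annihilate $\im D_bF$. Define a distribution $v$ by $\langle v,f\rangle=\ell(D_xF(Rf))$. It is smooth on $M\setminus C$,
because $R$ is pseudolocal and $F$ is local along $C$. Since $a-RLa\in E$, Lemma \ref{lem:sard}(1) gives
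\begin{equation}\label{eq:multiplier}
\ell(D_xF(a))=\langle v,La\rangle\qquad\text{for all }a\in\CA .
\end{equation}

We claim that $v$ is supported in $C$. In the chart of Lemma \ref{lem:kuranishi}, the form of Lemma \ref{lem:sard}(2) is
$$
\mathsf H(f,f')=\ell\big(D^2F(f,f')\big)-2\langle v,q(e,e')\rangle,\qquad f=(e,\dot b),\quad f'=(e',\dot b'),
$$
where $D^2F$ is computed in the coordinates $\CA$. Suppose that $v$ does not vanish on $U=M\setminus C$, and take $e_k$ and $c$ from
Lemma \ref{lem:osc}. Then $e_k\to0$ smoothly near $C$, so $D_xF(e_k)\to0$. These vectors lie in the closed subspace $\im D_bF$. Hence there
are $\dot b_k\to0$ with $f_k=(e_k,\dot b_k)\in\ker DF^\circ$. By locality and Lemma \ref{lem:osc},
$$
\mathsf H(f,f_k)\to0\quad\text{for each }f,\qquad\mathsf H(f_k,f_k)\to-2\langle v,c\rangle\ne0 .
$$
But $\mathsf H$ descends to a nondegenerate form on a finite dimensional quotient. The first limit says that $f_k\to0$ in this quotient,
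which contradicts the second. This proves the claim.

A distribution of order $m$ annihilates every section whose $m$-jet vanishes on its support \cite[Theorem 2.3.3]{Ho}. The functionals
$\ell$ form a finite dimensional space, so one $m$ serves for all of them. The proposition now follows from \eqref{eq:multiplier}.
\end{proof}

\subsection{Variations along a curve}

Let $u$ be a simple curve with image $C$. Let $\Delta\subset\Sigma$ be a small disc of injective points, with holomorphic coordinate
$z=s+it$. Let $N$ be the orthogonal normal bundle over $\Delta$. Choose an orthogonal complex frame of $N$ whose vectors have the same length
as $\del_su$. The exponential map then gives coordinates $(z,w)\in\Delta\times\C^{n-1}$, $|w|$ small, in which $C=\{w=0\}$.

The normal operator $D$ is the normal part of
\begin{equation}\label{eq:Du}
D_u\eta=\tfrac12\big(\nabla\eta+J\circ\nabla\eta\circ j+(\nabla_\eta J)\circ du\circ j\big),
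\end{equation}
where $\nabla$ is torsion-free. We evaluate $(0,1)$-forms on $\del_s$. Then $D=\del_{\bar z}+A$, with $A$ real linear of order zero.

\begin{lem}\label{lem:var}
For every $m$, each of the following can be achieved by some $a\in\CA$, supported in the chart, such that the $m$-jet of $La$ vanishes along $C$.
\begin{enumerate}
\item The normal part of $Y\circ du\circ j$ is any given $(0,1)$-form with compact support in $\Delta$.
\item The variation $a$ vanishes along $C$, and the induced variation $\dot D$ of $D$ is as follows. In the Ricci case,
$$
\dot D\eta=H\bar\eta
$$
for any given complex matrix function $H$ with compact support in $\Delta$. In the half-flat case,
$$
\psi(\del_t,\dot D\eta,\zeta)=\re(\zeta^TH\bar\eta)\qquad(\eta,\zeta\in N)
$$
for any given Hermitian matrix function $H$ with compact support in $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We first explain how to raise the vanishing order of $La$. Consider the part of $LP$ which has two derivatives in $w$, with coefficients
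frozen at $w=0$. By ellipticity, the coefficient of $\del^2/\del(\re w_1)^2$ is invertible. Induction on the power of $\re w_1$ shows that this part maps
homogeneous polynomials in $(w,\bar w)$ of degree $l+2$ onto those of degree $l$, with a right inverse smooth in $z$.

Suppose now that $a$ has compact support in the chart and $La=O(|w|^k)$. Removing Taylor terms one degree at a time, we find $v=O(|w|^{k+2})$ with compact support
in the chart and $L(a+Pv)=O(|w|^{m+1})$. The correction $Pv$ is $O(|w|^{k+1})$ in the Ricci case and $O(|w|^k)$ in the half-flat case.

Note also that if $Y$ vanishes along $C$, then by \eqref{eq:Du} the variation $\dot D\eta$ is the normal part of $\frac12(\nabla_\eta Y)\del_t$.

In the Ricci case take $a=(Y,0)$ with $Y$ a section of $S_J$. The vector $Y\del_t$ can be prescribed along $C$, and the correction with $k=0$
does not change it. This proves (1). For (2), give the coordinate $z$ the index $0$, and extend the coordinate frame along $C$ to a frame which is
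unitary up to a common factor. Near $w=0$, let the only nonzero entries of the matrix of $Y$ be
$$
y_{l0}=y_{0l}=2i\,(H\bar w)_l,\qquad 1\le l\le n-1,
$$
and cut off in $w$. Then $\dot D\eta=H\bar\eta$. Along $C$ we have
$$
\Lambda_J(Y)(\xi)=2\re\sum_l\big(\del_{w_l}y_{l0}\,\bar\xi_0+\del_zy_{0l}\,\bar\xi_l\big)=0 .
$$
So we can correct with $k=1$, which does not change the $1$-jet of $Y$ along $C$.

In the half-flat case, write $\omega=\omega_T+\omega_N$ along $C$ for the tangential and normal parts, and extend both independently of $w$.
Let $\Theta(z,w)$ be real, compactly supported in $z$, and a homogeneous polynomial in $(w,\bar w)$ of degree $k\in\{1,2\}$. Choose a three-form $\alpha$ in the differentials
$dw,d\bar w$, with coefficients homogeneous of degree $k+1$, such that $d_w\alpha=-\Theta\,\omega_N^2$. Cut it off in $w$. Since
$(\omega_T+\omega_N)\wedge(\omega_T-\omega_N)=-\omega_N^2$, we get
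$$
\chi:=dWd\alpha=d_w\Theta\wedge(\omega_T-\omega_N)+O(|w|^k).
$$
The leading term has type $(2,1)+(1,2)$ for the complex structure at $w=0$. Hence $L\chi=O(|w|^k)$, and the correction leaves the leading term unchanged.

Differentiating the identity $\psi(\xi,J\xi,\zeta)=0$ gives $\psi(\xi,Y\xi,\zeta)=-\chi(\xi,J\xi,\zeta)$. Thus, for normal $\zeta$,
$$
\psi(\del_t,Y\del_t,\zeta)=-\omega_T(\del_s,\del_t)\,d_w\Theta(\zeta)+O(|w|^k).
$$
The form $\psi(\del_t,\cdot,\cdot)$ is nondegenerate on $N$. So linear $\Theta$ give (1), and
$\Theta=-w^TH\bar w/\omega_T(\del_s,\del_t)$ gives (2).
\end{proof}

\subsection{Proof of generic embedding property}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a closed surface $\Sigma$, distinct marked points $z_{p,i}$, and integers $m_{p,i}\ge1$. Here $p$ runs over a finite set, possibly empty,
and $1\le i\le r_p$. Put $m_p=\sum_im_{p,i}$. Let $j$ vary in a Teichm\"uller slice of the marked surface whose members agree near the marked
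points (see \cite{W1}). Let $u$ vary in $W^{k,2}$ with $k$ large. In charts of $M$, consider the equations
\begin{equation}\label{eq:system}
\delbar_{(j,J)}u=0,\qquad u(z_{p,i})=u(z_{p,1})\ \ (i>1),\qquad\del_s^lu(z_{p,i})=0\ \ (1\le l<m_{p,i}).
\end{equation}
In local trivializations they define Fredholm problems $F$ with $b=(j,u)$, local along the image of $u$. Countably many of these problems
cover all marked curves up to reparametrization. Let $x$ satisfy Proposition \ref{prop:transfer} for all of them, and let $u$ be a simple solution.
We claim that $D_bF$ is onto.

In each component of $\Sigma$ choose a disc $\Delta$ of injective points without marked points. We first show that $\im D_bF$ contains $(\gamma,0)$
for every $\gamma\in\Omega^{0,1}(u^*TM)$ supported in $\Delta$.

A tangential $\gamma$ has the form $\frac12J\circ du\circ\dot\jmath$. Write $\dot\jmath=\dot\jmath_0+\mathcal L_Xj$, where $\dot\jmath_0$ is tangent to the slice and
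the vector field $X$ vanishes at the marked points. The section $du(X)$ vanishes to order at least $m_{p,i}$ at $z_{p,i}$. By invariance under reparametrization,
$D_bF(\dot\jmath_0,-du(X))=(\gamma,0)$. Normal $\gamma$ are supplied, up to tangential terms, by Lemma \ref{lem:var}(1) and Proposition \ref{prop:transfer}.

Now let $(\sigma,\mu)$ annihilate $\im D_bF$, where $\mu$ acts on the finite dimensional part of \eqref{eq:system}. Near a marked point, the equation $D_u\xi=0$ has solutions with
arbitrarily prescribed derivatives $\del_s^l\xi$, $0\le l<m_{p,i}$, at that point. Indeed, after rescaling a small disc, $D_u$ is a small perturbation of the surjective operator
$\del_{\bar z}$, for which polynomials suffice.

The distribution $\sigma$ solves the adjoint equation away from the marked points, and it vanishes on the discs $\Delta$. By unique continuation it is supported at
the marked points, as in \cite{OZ}. If we cut off a local solution $\xi$, then $D_u\xi$ vanishes near these points, so $\sigma(D_u\xi)=0$. It follows that $\mu=0$. Then $\sigma$ solves
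the adjoint equation on all of $\Sigma$. It is therefore smooth, and so it is zero. This proves the claim.

With no marked points, the claim is Fredholm regularity. In general, let $\Aut$ be the automorphism group of the marked surface. The index of $D_bF$ is
$$
\ind(u)+2\sum_pr_p+\dim\Aut-2n\sum_p(m_p-1).
$$
Its kernel contains the infinitesimal automorphisms, so surjectivity gives \eqref{eq:main}.

At a critical value $p$ we have $1\le r_p\le m_p-1$, and so $n(m_p-1)-r_p\ge n-1$. Whenever $m_p\ge2$ we have $n(m_p-1)-r_p\ge(n-1)m_p-n\ge n-2$. This proves the
statements on immersions and embeddings. Applying the latter bound to a curve with two components proves disjointness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedded}]
If $n\ge3$ and $c_1(\beta)\le0$, then $c_1(\beta)+(3-n)(g-1)\le n-3$. So Theorem \ref{thm:main} applies.
\end{proof}

\section{Generic super-rigidity}\label{sec:super}

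\subsection{Twisted normal operators}

Let $u$ be a connected, simple, immersed and Fredholm regular curve of index zero. Let $N$ be its normal bundle and $D$ its normal operator, so that $\ind D=0$.

Suppose that $u$ is not super-rigid. Every branched cover is dominated by a Galois cover. So the pull-back of $D$ to some Galois cover has a kernel, and this kernel contains an
irreducible real representation $V$ of the deck group. Divide by the subgroup which acts trivially on $V$. The elements of $V$ descend to continuous solutions away from finitely many points, and hence to solutions.
We obtain a Galois cover $\varphi:\Sigma'\to\Sigma$ whose group $G$ acts faithfully on $V\subset\ker\varphi^*D$.

Choose an invariant inner product on $V$ and an orthonormal basis. Let $D_V$ be the operator induced by $\varphi^*D$ on $G$-invariant sections of $\varphi^*N\otimes_\R V$. The inclusion of $V$ defines an element
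\begin{equation}\label{eq:eta}
\eta=(\eta_\alpha)\in\ker D_V
\end{equation}
whose components are linearly independent over $\R$. By unique continuation they remain independent on every disc.

Let $Z\subset\Sigma$ be the set of branch values. For $z\in Z$, let $G_z\ne1$ be the stabilizer of a point above $z$. Then
\begin{equation}\label{eq:twisted}
\ind D_V=-(n-1)\sum_{z\in Z}\dim(V/V^{G_z})\le-(n-1)|Z| .
\end{equation}
The equality is the index formula of \cite[Theorem 4.1]{W2}; see also \cite{DW2}. It expresses the fact that the bundle $(\varphi_*\mathcal O_{\Sigma'}\otimes_\R V)^G$ has degree
$-\frac12\sum_z\dim(V/V^{G_z})$.

The annihilator of $\im D_V$ is the kernel of the adjoint $D_V^\dagger$, which acts on invariant sections $\sigma=(\sigma_\alpha)$ of $K_{\Sigma'}\otimes\varphi^*N^*\otimes_\R V$.
In the coordinates of section \ref{sec:trans}, the pairing is $\re\int\sigma^TD\eta\,ds\,dt$. We normalize $D^\dagger$ to have the form $\del_{\bar z}+A'$.

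We now put the two cases into a common local form. Let $\Delta$ be a disc of injective points which misses $Z$, and identify it with one sheet above it.

In the Ricci case, let $\bD=D\oplus D^\dagger$ over $\Delta$. Regard $\eta_\alpha$ as the solution $(\eta_\alpha,0)$ of $\bD$, and put $\zeta_\alpha=(0,\sigma_\alpha)$.
Integration by parts shows that the variation $\dot D\eta=H\bar\eta$ changes $D^\dagger$ by $\sigma\mapsto-H^*\bar\sigma$.

In the half-flat case, let $\bD=D$. Since $d\psi=0$, the one-form
$$
\zeta\mapsto\int\psi(\del_su,\del_tu,\zeta)\,ds\,dt=\int\psi(\del_su+J\del_tu,\del_tu,\zeta)\,ds\,dt
$$
on the space of maps is closed. It vanishes at a holomorphic map, so its derivative there is symmetric. In other words, $\int\psi(\del_t,D\eta,\zeta)\,ds\,dt$ is symmetric in compactly supported $\eta$ and $\zeta$.
Away from the ramification points, define normal sections $\zeta_\alpha$ by
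$$
\sigma_\alpha^T\gamma=\Omega(\del_t,\gamma,\zeta_\alpha)\qquad(\gamma\in N).
$$
The equation $D^\dagger\sigma_\alpha=0$ then becomes $\bD\zeta_\alpha=0$. This holds for every structure in $\widetilde\CX$.

In both cases we put
\begin{equation}\label{eq:QK}
Q(\eta,\zeta)=\sum_\alpha(\eta_\alpha\zeta_\alpha^*+\zeta_\alpha\eta_\alpha^*),\qquad
K(\eta,\zeta)=\sum_\alpha(\eta_\alpha\otimes\zeta_\alpha+\zeta_\alpha\otimes\eta_\alpha).
\end{equation}
Here $Q$ is a Hermitian matrix function on $\Delta$, which transforms as a tensor under a change of frame. The element $K$ belongs to the tensor square, over $\R$, of the space of solutions on $\Delta$.
If we take $H=f\cdot\mathrm{Id}$ in Lemma \ref{lem:var}(2), with $f$ a real function, then in both cases
\begin{equation}\label{eq:mass}
\dot\bD\xi=fB\bar\xi ,
\end{equation}
where $B$ is an invertible matrix function independent of $f$.

The proof of the next lemma is deferred to section \ref{sec:petri}.

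\begin{lem}\label{lem:petri}
Let $\bD=\del_{\bar z}+A$ be a real linear Cauchy-Riemann operator on $\C^\mu$-valued functions on a disc $\Delta$ centered at $0$. Let $B$ be a smooth invertible matrix function.
Let $\eta_\alpha,\zeta_\alpha$ be finitely many solutions with $K(\eta,\zeta)\ne0$ and $Q(\eta,\zeta)\equiv0$. Let $\mathcal F_m$ be the space of $f\in C_c^\infty(\Delta,\R)$ for which there are
smooth $\dot\eta_\alpha,\dot\zeta_\alpha$ such that
$$
\bD\dot\eta_\alpha=-fB\bar\eta_\alpha,\qquad\bD\dot\zeta_\alpha=-fB\bar\zeta_\alpha,
$$
and the $m$-jet of $Q(\dot\eta,\zeta)+Q(\eta,\dot\zeta)$ vanishes at $0$. Then the codimension of $\mathcal F_m$ tends to infinity with $m$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:super}}

We first list the Fredholm problems to be used. Let $u$ be a connected, simple, immersed and regular curve of index zero, with a finite marked set $Z$. By the implicit function theorem, for nearby
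$x\in\widetilde\CX$ the nearby marked curves are, up to reparametrization, the members of a smooth family
$$
(j_{x,\tau},u_{x,\tau}),\qquad\tau\text{ in an open subset of }\R^{2|Z|}.
$$
We define this family by the Cauchy-Riemann equation and finitely many conditions on $(j,u)$ which do not involve $x$. We take all $j_{x,\tau}$ equal near $Z$, so that they lift to smooth complex structures on any
fixed cover branched over $Z$. By second countability, countably many such families contain all marked curves of this kind, for all structures.

Within a family, identify the bundles at different parameters by complex linear isomorphisms which depend only on $j$, $u$, and the values of the structure along $u$. For each family, each Galois cover
branched over $Z$, and each $V$, consider
$$
F_0(x;\tau,\eta)=D_V\eta,\qquad F_m(x;\tau,\eta,\sigma)=\big(D_V\eta,\ D_V^\dagger\sigma,\ \operatorname{jet}^m_{z_0}Q(\eta,\zeta)\big).
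$$
Here $m\ge1$, the point $z_0$ runs over a countable dense subset of $\Sigma'\setminus\varphi^{-1}(Z)$, and we use Sobolev spaces of high enough order. These are countably many Fredholm problems,
and each is local along the image of $u_{x,\tau}$.

For a variation as in Lemma \ref{lem:var}(2), the pair $(j_{x,\tau},u_{x,\tau})$ and the identifications of bundles are stationary. Such a variation therefore enters $D_xF_0$ and $D_xF_m$ only through $\dot D$.

Let $x$ satisfy Theorem \ref{thm:main}, and Proposition \ref{prop:transfer} for all these problems. Then connected simple curves of index zero are regular and immersed. Suppose that one of them, in the range
of Theorem \ref{thm:super}, is not super-rigid. Take $\varphi$, $V$, $Z$ and $\eta$ as in \eqref{eq:eta}, and center the disc $\Delta$ at one of the points $z_0$.

\medskip
\noindent\emph{Step 1.} We show that
\begin{equation}\label{eq:coker}
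\dim\ker D_V^\dagger\ge\dim\ker D_V+2|Z| .
\end{equation}
For $n\ge3$ this follows from \eqref{eq:twisted}. For $n=2$, the line bundle $N$ has degree $g-1\le0$, and the zeros of a nonzero solution count positively. Hence the nonzero elements of $V$ have no zeros.
Evaluation at any point of $\Sigma'$ is then injective on $V$, so the stabilizer of that point acts trivially on $V$. Thus $Z=\emptyset$, and \eqref{eq:coker} again follows from \eqref{eq:twisted}.

\medskip
\noindent\emph{Step 2.} Let $\mathcal C\subset\ker D_V^\dagger$ be the subspace which also annihilates the $2|Z|$ vectors $\del F_0/\del\tau_i$. By \eqref{eq:coker},
$$
\dim\mathcal C\ge\dim\ker D_V\ge1 .
$$
Each $\sigma\in\mathcal C$ annihilates $\im D_bF_0$. By Proposition \ref{prop:transfer}, it annihilates $\dot D\eta$ for all the variations of Lemma \ref{lem:var}(2). The sheets over $\Delta$ contribute equally to the pairing.
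So in the Ricci case $\sum_\alpha\re\int_\Delta\sigma_\alpha^TH\bar\eta_\alpha=0$ for all $H$. In the half-flat case $\sum_\alpha\re\int_\Delta\zeta_\alpha^TH\bar\eta_\alpha=0$ for all Hermitian $H$. In either case
$$
Q(\eta,\zeta)\equiv0\quad\text{on }\Delta .
$$

\medskip
\noindent\emph{Step 3.} We find $\sigma\in\mathcal C$ with $K(\eta,\zeta)\ne0$. In the Ricci case any $\sigma\ne0$ will do, since the $\eta_\alpha$ are independent.

In the half-flat case, $K(\eta,\zeta)=0$ means that $\zeta=T\eta$ on $\Delta$ for a real antisymmetric matrix $T$ acting on the index $\alpha$. By unique continuation, $\zeta=T\eta$ away from the ramification points.
Hence $T\eta$ is $G$-invariant and lies in $\ker D_V$. The elements $\sigma$ with $K(\eta,\zeta)=0$ thus inject linearly into $\ker D_V$. The image does not contain $\eta$, because the identity matrix is not antisymmetric.
So these elements form a space of dimension less than $\dim\mathcal C$.

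\medskip
\noindent\emph{Step 4.} Fix $\sigma$ as in Step 3. By Step 2, $(x;\tau,\eta,\sigma)$ is a zero of every $F_m$. Apply Proposition \ref{prop:transfer} to the variations \eqref{eq:mass}. For each $f\in C_c^\infty(\Delta,\R)$, it gives
$(\dot\tau,\dot\eta,\dot\sigma)$ solving the linearization of $F_m=0$. The functions $f$ for which one can take $\dot\tau=0$ form a subspace of codimension at most $2|Z|$. By elliptic regularity this subspace is contained in
$\mathcal F_m$. Hence $\mathcal F_m$ has codimension at most $2|Z|$ for all $m$, which contradicts Lemma \ref{lem:petri}. \qed

\medskip
Corollary \ref{cor:CY} follows. A Ricci-flat K\"ahler structure belongs to $\CJ_\omega(0)$. If $n=3$, a holomorphic volume form is parallel, so a constant multiple of it satisfies \eqref{eq:halfflat}. Generic elements are dense by Baire's theorem.

\section{Proof of Lemma \ref{lem:petri}}\label{sec:petri}

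By the Carleman similarity principle \cite{MS}, a nonzero solution of $\bD\xi=0$ has a first nonzero Taylor term at $0$, and this term has the form $cz^k$ with $c\in\C^\mu$. Filter the real span of the $\eta_\alpha$ and $\zeta_\alpha$
by vanishing order, and choose an adapted basis $\xi_i$ with leading terms $c_iz^{k_i}$. For each $k$, the vectors $c_i$ with $k_i=k$ are linearly independent over $\R$. We can write
$$
K(\eta,\zeta)=\sum K_{ij}\,\xi_i\otimes\xi_j,\qquad Q(\eta,\zeta)=\sum K_{ij}\,\xi_i\xi_j^*
$$
with a nonzero real symmetric matrix $(K_{ij})$. Let $d$ be the least value of $k_i+k_j$ with $K_{ij}\ne0$. For $0\le l\le d$ put
$$
M_l=\sum_{k_i=l,\ k_j=d-l}K_{ij}\,c_ic_j^T,\qquad M_l'=\sum_{k_i=l,\ k_j=d-l}K_{ij}\,c_ic_j^* .
$$
The part of $Q(\eta,\zeta)$ of degree $d$ is $\sum_lM_l'z^l\bar z^{d-l}$, so all $M_l'$ vanish. The map $c\otimes c'\mapsto(c\,c'^T,\,c\,c'^*)$ is injective on $\C^\mu\otimes_\R\C^\mu$. Hence some $M_l$ is nonzero.
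It follows that the rational matrix function
$$
\mathsf R(r)=\sum_{l=0}^d\frac{\overline{M_l}}{r+l+1}
$$
is nonzero for all but at most $d$ integers $r\ge0$.

We now work with formal power series at $0$. Define $I_0(z^p\bar z^r)=z^p\bar z^{r+1}/(r+1)$ and $I=\sum_{k\ge0}(-I_0A)^kI_0$. Then $I$ is a real linear right inverse of $\bD$, and it agrees with $I_0$ to leading order. Put
$$
\mathsf T(f)=\sum K_{ij}\Big(I(fB\bar\xi_i)\,\xi_j^*+\xi_i\,I(fB\bar\xi_j)^*\Big).
$$

Let $f\in\mathcal F_m$. The Taylor series of $\dot\eta_\alpha$ and $\dot\zeta_\alpha$ differ from $-I(fB\bar\eta_\alpha)$ and $-I(fB\bar\zeta_\alpha)$ by formal solutions of $\bD\xi=0$. The $m$-jet of a formal solution is
determined by its coefficients of $1,z,\dots,z^m$. Consequently the $m$-jet of $\mathsf T(f)$ lies in a subspace, independent of $f$, whose dimension is $O(m)$.

It remains to bound the rank of $f\mapsto\operatorname{jet}^m_0\mathsf T(f)$ from below. For $0\le p<r$, let $f_{p,r}$ equal $z^p\bar z^r+z^r\bar z^p$ near $0$. Then $\mathsf T(f_{p,r})$ has no terms of degree less than $p+r+d+1$.
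Its part of that degree is the sum of
$$
B(0)\Big(\mathsf R(r)\,z^p\bar z^{\,r+d+1}+\mathsf R(p)\,z^r\bar z^{\,p+d+1}\Big)
$$
and its conjugate transpose. Among the four monomials which occur, $z^p\bar z^{\,r+d+1}$ has strictly the largest power of $\bar z$.

Order monomials by increasing degree, and within a degree by decreasing power of $\bar z$. When $\mathsf R(r)\ne0$, the first monomial of $\mathsf T(f_{p,r})$ is $z^p\bar z^{\,r+d+1}$. These monomials are distinct for distinct pairs $(p,r)$.
So the rank is at least the number of pairs with
$$
0\le p<r,\qquad p+r+d+1\le m,\qquad\mathsf R(r)\ne0,
$$
which is $m^2/4-O(m)$. The codimension of $\mathcal F_m$ is therefore at least $m^2/4-O(m)$. \qed

\section{Stable maps in Calabi-Yau threefolds}\label{sec:stable}

We use the following theorem of Doan and Walpuski \cite[Theorem 1.6]{DW1}. Let $J$ be a tame structure on a closed symplectic six-manifold. Suppose that all simple curves are Fredholm regular, and that the connected ones of index zero
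are embedded, pairwise disjoint and super-rigid. Then each class $\beta$ with $c_1(\beta)=0$ contains only finitely many connected simple curves.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
When $n=3$ and $c_1=0$, every curve has index zero. So (1) follows from Theorems \ref{thm:main} and \ref{thm:super}, and (2) follows from the theorem just quoted.

The image of a nonconstant stable map is a connected union of finitely many images of simple curves. By (1), it is a single embedded curve. Composing with the inverse of the embedding gives a stable map to the domain of that curve.
This proves (3).

Finally, let $M$ be simply connected, and let $J$ be integrable and compatible. The canonical bundle is trivial, so $h^{0,2}=h^{0,1}=0$. By Kodaira's theorem $(M,J)$ is projective. Take a smooth very ample surface $S\subset M$ and a point $p\in S$.
By Bertini's theorem, a general hypersurface section of $S$ of high degree which is singular at $p$ is reduced and irreducible. Its normalization is a connected simple curve which is not embedded.
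\end{proof}

\section{Appendix: A second order Sard-Smale lemma}

In this appendix we prove Lemma \ref{lem:sard}. Countably many charts cover $\CX^\circ$. So we may assume that the parameter $x$ lies in an open subset of a separable Fr\'echet space $E$, and we write $F$ for $F^\circ$.

\begin{proof}[Proof of Lemma \ref{lem:sard}]
(1) The image of the total derivative $DF$ contains $\im D_bF$, so it is closed and of finite codimension. Let $\mathcal Z_c$ be the set of zeros of $F$ at which this codimension equals $c$.
Fix a point of $\mathcal Z_c$, and let $\Pi$ be the orthogonal projection onto the image of $DF$ at that point.

The map $\Pi F$ is Fredholm in $b$, and its total derivative at the point is onto. The implicit function theorem reduces the equation $\Pi F=0$ locally to an equation $f(x,y)=0$. Here $y$ lies in a closed finite dimensional ball and $f$
takes values in a finite dimensional space. After shrinking the neighborhood, there is a finite dimensional subspace $E_1\subset E$ such that $f$ is a submersion along $E_1$ and the $y$ directions together.

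Consider the set of $x$ for which $f(x,\cdot)$ has a zero where it is not a submersion. This set is closed in the neighborhood. By Sard's theorem it has measure zero in each translate of $E_1$. So it is nowhere dense.

Cover each $\mathcal Z_c$ by countably many such neighborhoods, and let $x$ avoid all the resulting nowhere dense sets. If $(x,b)\in\mathcal Z_c$, then $\Pi D_bF$ is onto for some projection $\Pi$ of corank $c$.
Thus $\im D_bF$ has codimension at most $c$, and so it equals $\im DF$.

(2) Choose a dense sequence $e_1,e_2,\dots$ in $E$. For each $m$, the map
$$
F^{(m)}(x;b,\ell)=\big(F(x,b),\ \ell\circ D_bF,\ \ell(D_xF(e_1)),\dots,\ell(D_xF(e_m))\big)
$$
is Fredholm in $(b,\ell)$. Indeed, apart from the last $m$ components, its derivative is triangular with diagonal entries $D_bF$ and the adjoint of $D_bF$.
Let $x$ satisfy (1) for $F$ and for all $F^{(m)}$. If $F(x,b)=0$ and $\ell$ annihilates $\im D_bF$, then by (1) the point $(x;b,\ell)$ is a zero of every $F^{(m)}$.

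Let $e\in E$. Applying (1) to $F^{(m)}$, we get $f=(e,\dot b)\in\ker DF$ and a functional $\dot\ell$ such that
$$
\dot\ell(DF(f'))+\ell(D^2F(f,f'))=0
$$
for every $f'$ whose first component lies in the span of $e_1,\dots,e_m$. So $f$ is orthogonal, for the form $\ell\circ D^2F$, to all such $f'$ in $\ker DF$.

The lifts $f\in\ker DF$ of $e$ with this orthogonality property form a nonempty affine space of finite dimension. These spaces decrease with $m$, so they have a common point.
By (1), the projection $\ker DF\to E$ has a continuous linear right inverse. Hence the vectors $f'$ which occur for some $m$ are dense in $\ker DF$, and the common point lies in the radical of the form.

We have shown that the radical projects onto $E$. Its codimension in $\ker DF$ is therefore at most $\dim\ker D_bF$, and the form has finite rank.
\end{proof}

\end{document}
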